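# Local exact controllability of the compressible Navier–Stokes–Fourier equations to non-constant flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the compressible Navier–Stokes–Fourier system is locally exactly controllable, in any dimension, to every smooth flow all of whose particle paths meet the control region. The region may be fixed or moving, and the viscosities may depend on density and temperature. The geometric condition is sharp up to the boundary of the region. In dimensions two and three, such results were known only for constant flows. The proof transfers to control theory the high-frequency elimination of diffusing variables that Dodson and Sandstede used for spiral wave spectra.

## 1. Introduction

On $(0,T)\times\mathbb T^d$, $d\ge1$, consider the following system for $U=(\rho,u,\theta)$:

$$
\begin{aligned}
\partial_t\rho+\operatorname{div}(\rho u)&=f_1+g_1,\\
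\rho(\partial_tu+u\cdot\nabla u)-\operatorname{div}\mathbb S+\nabla p&=f_2+g_2,\\
\rho c_v(\partial_t\theta+u\cdot\nabla\theta)-\operatorname{div}(\kappa\nabla\theta)+\tilde p\operatorname{div}u-\mathbb S:\nabla u&=f_3+g_3.
\end{aligned}\tag{1.1}
$$

Here $\mathbb S=\mu(\nabla u+\nabla u^{\mathsf T})+\lambda(\operatorname{div}u)\mathrm{Id}$. The coefficients $p,\tilde p,c_v,\mu,\lambda,\kappa$ are smooth functions of $(\rho,\theta)\in(0,\infty)^2$, with
$$\mu>0,\qquad \lambda+2\mu>0,\qquad \kappa>0,\qquad c_v>0.$$
Physically $\tilde p=\theta\partial_\theta p$, but we do not use this. The source $f$ is given and smooth, and $g$ is the control. The barotropic system is included: if $p,\mu,\lambda$ depend only on $\rho$, the first two equations decouple from the third.

Fix a smooth solution $\bar U=(\bar\rho,\bar u,\bar\theta)$ on $[0,T]\times\mathbb T^d$ with $g=0$ and $\bar\rho,\bar\theta>0$. The problem is to steer every state near $\bar U(0)$ exactly to $\bar U(T)$.

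### Previous results

- In dimension one, Ervedoza, Glass, Guerrero and Puel [8] treated constant barotropic states with nonzero velocity. Ervedoza and Savel [9] treated smooth non-constant barotropic flows, under a geometric condition on the particle paths.
- In dimensions two and three, Ervedoza, Glass and Guerrero [7] treated **constant** barotropic states with $\bar u\ne0$. They use constant viscosities, $H^2$ data, and controls on the whole boundary. They require $T|\bar u|$ to exceed the thickness of the domain in the direction of $\bar u$.
- Molina [15] extended [7] to heat-conducting fluids, and Tao [17] recently extended it to magnetohydrodynamics. Both results concern constant states.

To my knowledge, the problem for non-constant flows has remained open in every dimension $d\ge2$.

### New results

Let $\bar X$ be the flow of $\bar u$, so that $\partial_t\bar X=\bar u(t,\bar X)$ and $\bar X(0,y)=y$. A *control region* is an open set $Q\subset(0,T)\times\mathbb T^d$ that is either connected or of the form $(0,T)\times\omega$. Our only geometric hypothesis is:

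**(F)** Every particle path $t\mapsto(t,\bar X(t,y))$ meets $Q$.

Fix an integer $k>d/2$, write $H^j=H^j(\mathbb T^d)$, and set
$$\mathcal X^k=\{U\in C([0,T];H^k)\cap H^1(0,T;H^{k-1}):\ (u,\theta)\in L^2(0,T;H^{k+1})\}.$$

**Theorem A.** Let $Q$ be a control region satisfying (F). There are $\varepsilon_0,C>0$ with the following property. If $\|U_0-\bar U(0)\|_{H^k}\le\varepsilon_0$, there exist a control $g\in L^2(0,T;H^{k-1})$, compactly supported in $Q$, and a solution $U\in\mathcal X^k$ of (1.1) such that
$$U(0)=U_0,\qquad U(T)=\bar U(T),$$
$$\|U-\bar U\|_{\mathcal X^k}+\|g\|_{L^2H^{k-1}}\le C\|U_0-\bar U(0)\|_{H^k}.\tag{1.2}$$

**Theorem B (sharpness).** If some particle path avoids $\overline Q$ throughout $[0,T]$, then the conclusion of Theorem A, which includes (1.2), is false.

**Corollary C (boundary control).** Let $\mathcal O\subset\mathbb R^d$ be a smooth bounded domain. Let $\bar U$ be a smooth solution on $[0,T]\times\overline{\mathcal O}$ with $g=0$ and $\bar\rho,\bar\theta>0$. Suppose that no particle path stays in $\overline{\mathcal O}$ throughout $[0,T]$. Then, for each $U_0$ close to $\bar U(0)$ in $H^k(\mathcal O)$, system (1.1) with $g=0$ has a solution of class $\mathcal X^k$ in $\mathcal O$ joining $U_0$ to $\bar U(T)$.

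As in [7], the controls in Corollary C are the boundary traces of the solution.

**Corollary D (no mass source).** Let $Q=(0,T)\times\omega$ satisfy (F), with $\omega$ connected, and let $k>d/2+1$. If $\int\rho_0=\int\bar\rho(0)$, then Theorem A holds with $g_1=0$, with $\mathcal X^{k-1}$ and $L^2H^{k-2}$ as solution and control spaces. In particular, a localized body force alone controls a barotropic fluid.

For $d=2,3$, Theorem A and Corollary C allow $k=2$, as in [7]. Theorem A also applies to a fluid at rest, controlled from an arbitrarily small open ball that moves continuously and visits every point. We do not treat paths that touch $\overline Q$ without entering $Q$, or domains with uncontrolled walls.

### Method and credit

Dodson and Sandstede [5] study a reaction–diffusion system in which one species does not diffuse. At high frequency they solve for the diffusing species as a small operator applied to the other one, so that the non-diffusing equation determines the spectrum.

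System (1.1) also has a rank-deficient diffusion matrix, and we make the same elimination for velocity and temperature. Modulo smoother terms, the density then solves an ordinary differential equation in each Sobolev space (Section 3). This gives control of the density up to a compact error, regularity of unobservable adjoint states, and Theorem B.

Consequently, we need no Carleman weight adapted to the global geometry of the flow, unlike [1, 4, 7]. It suffices to have an estimate for adjoint states whose density component vanishes at one instant (Section 4).

That estimate combines Fursikov–Imanuvilov weights [10], negative Sobolev norms as in [11], the Bukhgeim–Klibanov treatment of time integrals [3], and a variable-coefficient version of the adjoint effective viscous flux of [7]. The use of Lagrangian variables also follows [7]. Compactness–uniqueness arguments for null controllability of autonomous linear systems appear in [2, 13, 16]. The obstruction in Theorem B is known for linearizations at constant states [14].

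## 2. Lagrangian formulation

### Geometry

Let $\tilde Q=\{(t,y):(t,\bar X(t,y))\in Q\}$.

**Lemma 1.** Under (F), there are $0<t_1<\tau<T$ and an open set $Q_1\Subset\tilde Q$ that meets every line $(0,T)\times\{y\}$, such that each component of $Q_1$ has time projection $(t_1,\tau)$.

*Proof.* If $Q$ is connected, exhaust it by increasing, connected, relatively compact open sets. If $Q=(0,T)\times\omega$, exhaust it by cylinders $(1/n,T-1/n)\times\omega_n$ with $\omega_n\Subset\omega$. Pull these sets back by $\bar X$. Their $y$-projections form an increasing open cover of $\mathbb T^d$, so one projection is the whole torus. ∎

Fix a finite smooth partition of unity $(\chi_l)$ on $\mathbb T^d$ and open intervals $I_l$ with $\bar I_l\times\operatorname{supp}\chi_l\subset Q_1$. Let $\beta_l(t)$ increase from $0$ to $1$, with $\beta_l'\in C_c^\infty(I_l)$. Then $\beta=\sum_l\beta_l(t)\chi_l(y)$ satisfies
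$$\beta=0\text{ near }t=0,\qquad \beta=1\text{ for }t\ge\tau,\qquad \operatorname{supp}\partial_t\beta\subset Q_1.\tag{2.1}$$

### The nonlinear map

Write the uncontrolled system as $(\partial_t+u\cdot\nabla)U=\Psi[U]$. Our unknowns are a displacement $\xi$ and a perturbation $z=(\sigma,w)$, with $w=(w_u,w_\theta)$. They determine
$$X=\bar X+\xi,\qquad U=\bar U+z\circ X^{-1}.$$
All compositions are at fixed time. Put $\Xi=(\xi,z)$ and $\nabla^X=(D_yX)^{-\mathsf T}\nabla_y$. Define $\mathcal F=(\mathcal F_0,\mathcal F_1)$ by
$$
\begin{aligned}
\mathcal F_0(\Xi)&=\partial_t\xi+\bar u\circ\bar X-\bar u\circ X-w_u,\\
\mathcal F_1(\Xi)&=\partial_tz+w_u\cdot(\nabla\bar U)\circ X-(\Psi[U]-\Psi[\bar U])\circ X.
\end{aligned}
$$
Since $\mathcal F_0=\partial_tX-u\circ X$, the chain rule gives
$$\big((\partial_t+u\cdot\nabla)U-\Psi[U]\big)\circ X=\mathcal F_1-\mathcal F_0\cdot\nabla^Xz.\tag{2.2}$$
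Thus it suffices to solve $\mathcal F(\Xi)=0$ outside the control region. Inside it, $X$ need not follow the fluid.

Let $\mathbf H=H^{k+1}\times H^k\times H^k$ and $\mathbf Y=H^{k+1}\times H^k\times H^{k-1}$. One computes $\Psi[U]\circ X$ by replacing $U$ by $\bar U\circ X+z$ and $\nabla$ by $\nabla^X$. Hence only fixed smooth functions are composed with $X$. Since $H^k$ is an algebra and $H^k\cdot H^{k-1}\subset H^{k-1}$, we have
$$\mathcal F(\Xi)=\partial_t\Xi+\mathcal A(t,\Xi)+\mathcal B(t,\Xi)w,\qquad \mathcal A(t,0)=0.$$
The maps $\mathcal A$ and $\mathcal B$ are smooth near $0\in\mathbf H$, uniformly in $t$, with values in $\mathbf Y$ and $\mathcal L(H^{k+1},\mathbf Y)$ respectively. For the terms quadratic in $\nabla w$, put one factor in $H^{k-1}$ and the other in $H^k$.

Set $[\Xi]=\|\Xi\|_{\mathbf H}+\|w\|_{H^{k+1}}$. By Taylor's formula, $\mathcal R=\mathcal F-D\mathcal F(0)$ satisfies, at each time and near $0\in\mathbf H$,
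$$
\|\mathcal R(\Xi)-\mathcal R(\Xi')\|_{\mathbf Y}\le C(\|\Xi\|_{\mathbf H}+\|\Xi'\|_{\mathbf H})[\Xi-\Xi']+C([\Xi]+[\Xi'])\|\Xi-\Xi'\|_{\mathbf H}.\tag{2.3}
$$

### The linearization

Because $\mathcal F_1(\xi,0)=0$ for all $\xi$, the linearization is triangular:
$$D\mathcal F(0)\Xi=\big(\partial_t\xi-(D\bar u\circ\bar X)\xi-w_u,\ Pz\big),\tag{2.4}$$
$$P(\sigma,w)=\big(\partial_t\sigma+a\sigma+Bw,\ \partial_tw+Lw+\Gamma\sigma\big).\tag{2.5}$$
Here $a$ is a smooth function and $B,\Gamma$ are first-order differential operators in $y$.

Let $\delta_i$ be the pullback of $\partial_{x_i}$ by $\bar X$. These vector fields commute. Repeated indices are summed, $\Delta_x=\delta_j\delta_j$, and barred coefficients are evaluated along $\bar U\circ\bar X$. The symbol $D^n(\cdots)$ denotes any linear differential operator in $y$ of order at most $n$, with smooth coefficients, applied to the listed functions. Linearizing (1.1) gives
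$$
\begin{aligned}
Bw&=\delta_i(\bar\rho\,w_{u,i}),\\
(Lw)_u&=-\bar\rho^{-1}\mathscr Lw_u+D^0w_u+D^1w_\theta,\\
(Lw)_\theta&=-a_3\Delta_xw_\theta+D^1w,
\end{aligned}\tag{2.6}
$$
where
$$(\mathscr L\zeta)_i=\delta_j\big(\bar\mu(\delta_j\zeta_i+\delta_i\zeta_j)\big)+\delta_i(\bar\lambda\,\delta_j\zeta_j).$$
The three diffusivities
$$a_1=\bar\mu/\bar\rho,\qquad a_2=(\bar\lambda+2\bar\mu)/\bar\rho,\qquad a_3=\bar\kappa/(\bar\rho\bar c_v)$$
are positive, so $L$ has a symmetric positive definite principal symbol.

For an interval $I\subset(0,T)$ and $j\in\mathbb Z$, define
$$
\begin{aligned}
\mathcal W^j(I)&=L^2(I;H^{j+1})\cap H^1(I;H^{j-1}),\\
\mathsf E^j(I)&=H^1(I;H^j)\times\mathcal W^j(I)\subset C(\bar I;H^j),\\
\mathsf F^j(I)&=L^2(I;H^j)\times L^2(I;H^{j-1}).
\end{aligned}
$$
By Gårding's inequality, the Cauchy problem for $\partial_t+L$ is well posed in $\mathcal W^j(I)$. For zero initial data, the solution operator $L^2H^{j-1}\to L^2H^{j+1}$ has norm bounded independently of $I$.

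Integrating the first equation of $Pz=F$ and substituting into the second perturbs $\partial_t+L$ by an operator $L^2H^{j+1}\to L^2H^{j-1}$ of norm $O(|I|)$. Iterating over short intervals shows that $Pz=F\in\mathsf F^j$, with initial data in $H^j$, is well posed in $\mathsf E^j$.

The adjoint with respect to $dt\,dy$ is
$$P^*(r,Z)=\big(-\partial_tr+ar+\Gamma^*Z,\ -\partial_tZ+L^*Z+B^*r\big).$$
After time reversal it has the form (2.5), so it is well posed backward in time.

## 3. Eliminating the diffusing variables

Choose $c$ so large that $L(t)+c$ is coercive on $H^1$ for all $t$. By elliptic regularity and duality, it is an isomorphism $H^{j+2}\to H^j$ for every $j$. Define
$$N=(L+c)^{-1}\Gamma:H^j\to H^{j+1},\qquad M=a-BN:H^j\to H^j.$$
Both operators depend smoothly on $t$. The operator $-N$ plays the role of $\mathcal D(\lambda,\alpha)$ in [5]. With $\tilde w=w+N\sigma$, the equation $P(\sigma,w)=(F_1,F_2)$ becomes
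$$
\begin{aligned}
\partial_t\sigma+M\sigma&=F_1-B\tilde w,\\
\partial_t\tilde w+L\tilde w&=F_2+\partial_t(N\sigma)-cN\sigma.
\end{aligned}\tag{3.1}
$$

**Lemma 2 (gain of regularity).** Let $z=(\sigma,w)\in\mathsf E^j(I)$ and $Pz\in\mathsf F^{j+1}(I)$. Suppose that $w(\inf I)\in H^{j+1}$ and that $\sigma(t_0)\in H^{j+1}$ for some $t_0\in\bar I$. Then $z\in\mathsf E^{j+1}(I)$. The same holds for $P^*$, with $\sup I$ in place of $\inf I$.

*Proof.* The second equation of (3.1) has source in $L^2H^j$ and initial value in $H^{j+1}$. Hence $\tilde w\in\mathcal W^{j+1}$. The first equation is then an ordinary differential equation in $H^{j+1}$ with an $L^2$ source. Solving it in both directions from $t_0$, and using uniqueness in $H^j$, gives $\sigma\in H^1H^{j+1}$. Finally $w=\tilde w-N\sigma\in\mathcal W^{j+1}$. We used only the form (2.5) and ellipticity, so the proof applies to $P^*$. ∎

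**Lemma 3 (density control up to a compact error).** Assume (F). There is a compact linear operator $K_1$ with the following property. For every $\sigma_*\in H^k$ there is $z\in\mathsf E^k(0,\tau)$ with
$$z(0)=0,\qquad \operatorname{supp}Pz\subset Q_1,\qquad z(\tau)=(\sigma_*,0)+K_1\sigma_*\quad\text{in }H^k.$$

*Proof.* Solve $\partial_t\varsigma+M\varsigma=0$, $\varsigma(\tau)=\sigma_*$, in $C^1([0,\tau];H^k)$. Put $z_1=\beta\,(\varsigma,-N\varsigma)$. Then $Pz_1=((\partial_t\beta)\varsigma,0)+F$, where
$$
\begin{aligned}
F_1&=-[B,\beta]N\varsigma,\\
F_2&=\beta\big(cN\varsigma-\partial_t(N\varsigma)\big)-(\partial_t\beta)N\varsigma-[L,\beta]N\varsigma+[\Gamma,\beta]\varsigma.
\end{aligned}
$$
Since $N$ gains one derivative, $\|F\|_{\mathsf F^{k+1}}\le C\|\sigma_*\|_{H^k}$. Let $z_2\in\mathsf E^{k+1}$ solve $Pz_2=F$ with $z_2(0)=0$. By (2.1), $z=z_1-z_2$ has the required properties, with $K_1\sigma_*=(0,-N(\tau)\sigma_*)-z_2(\tau)$. This operator is bounded from $H^k$ to $H^{k+1}$, hence compact into $H^k$. ∎

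## 4. A Carleman estimate

Let $I\subset(0,T)$ be an open interval and $t_0\in I$. A *profile* is a smooth function $\ell\ge1$ on $I$ such that $(t-t_0)\ell'(t)\ge0$ and $\ell=1/\operatorname{dist}(t,\partial I)$ near $\partial I$. In particular, $|\ell'|\le C\ell^2$ and $|\ell''|\le C\ell^3$.

Let $\eta,\chi\in C^\infty(\mathbb T^d)$ be real, with $\chi=1$ near the critical set of $\eta$. For parameters $\alpha,s\ge1$, set
$$m_0=10\max e^{\alpha\eta},\qquad \psi=e^{\alpha\eta}-m_0,\qquad h=s\ell(t),$$
$$\Phi=h\psi-\Big|\int_{t_0}^th^{3/4}\Big|.$$
The last term will provide a gain in the density equation. It is $O(s^{3/4})$ uniformly on $I$.

In this section functions are real, $\|\cdot\|$ is the norm of $L^2(I\times\mathbb T^d)$, and constants do not depend on $s$. Put
$$\Lambda=(h^2-\Delta_y)^{1/2},\qquad |\phi|_{j,m}=\|h^j\Lambda^m(e^\Phi\phi)\|.$$
For a smooth function $b$, Fourier series and Peetre's inequality give the standard bounds
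$$\|\Lambda^nbv\|_{L^2_y}\le C\|\Lambda^nv\|_{L^2_y},\qquad \|\Lambda^n[b,\Lambda^m]v\|_{L^2_y}\le C\|\Lambda^{n+m-1}v\|_{L^2_y},\tag{4.1}$$
uniformly in $h\ge1$. Since $\Lambda\ge h\ge s$, we have, for $\epsilon\ge0$,
$$
\begin{gathered}
|D^n\phi|_{j,m}\le C|\phi|_{j,m+n},\qquad |\phi|_{j+1,m-1}\le|\phi|_{j,m},\\
|\phi|_{j-\epsilon,m}\le s^{-\epsilon}|\phi|_{j,m}.
\end{gathered}\tag{4.2}
$$

The next lemma is a variant of the estimates in [10, 11]. We prove it because our weights differ.

**Lemma 4.** Let $\mathcal H=\partial_t+\operatorname{div}_y(A\nabla_y\,\cdot)$, where $A$ is smooth, symmetric and positive definite on $\bar I\times\mathbb T^d$. Fix $\alpha$ sufficiently large and $j,m\in\mathbb R$. For all large $s$ and all $\phi\in C^\infty(\bar I\times\mathbb T^d)$,
$$|\phi|_{j-1/2,m+2}\le C|\mathcal H\phi|_{j,m}+C|\chi\phi|_{j+3/2,m}.$$

*Proof.* **Step 1: the conjugated operator.** Put $b=A\nabla\psi$ and $V=h^2b\cdot\nabla\psi-h'\psi$. Then $\mathcal H_\psi:=e^{h\psi}\mathcal He^{-h\psi}=S+S'$, where
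$$Sv=\operatorname{div}(A\nabla v)+Vv,\qquad S'v=\partial_tv-h(2b\cdot\nabla v+v\operatorname{div}b).$$
Let $v$ be locally Lipschitz in $t$ with values in every $H^n$, and rapidly decaying at $\partial I$ together with $\partial_tv$. Write $\mathcal I=\iint(h|\nabla v|^2+h^3v^2)$. Since $h^2+h|h'|+|h''|\le Ch^3/s$, integration by parts gives
$$
\begin{aligned}
2(Sv,S'v)={}&\iint h\,(4A^{in}\partial_nb^l-2b\cdot\nabla A^{il})\,\partial_iv\,\partial_lv\\
&+\iint2h^3\,b\cdot\nabla(b\cdot\nabla\psi)\,v^2+O(\mathcal I/s).
\end{aligned}
$$
Set $E=e^{\alpha\eta}$ and $\nu=A\nabla\eta\cdot\nabla\eta$. The first integrand is at least
$$h\big(4\alpha^2E(A\nabla\eta\cdot\nabla v)^2-C_0\alpha E\,A\nabla v\cdot\nabla v\big).$$
The second is at least $h^3\alpha^3E^3(4\alpha\nu^2-C_0)v^2$. Here $C_0$ is independent of $\alpha$. Also,
$$-(Sv,h\alpha Ev)=\iint\big(h\alpha E\,A\nabla v\cdot\nabla v-h^3\alpha^3E^3\nu v^2\big)+O(\mathcal I/s).$$
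Add $C_0+1$ times this identity to the previous one. The function $\nu$ has a positive lower bound on $\{\chi\ne1\}$. Hence, for a fixed large $\alpha$, there is $c_0>0$ with
$$c_0\mathcal I\le2(Sv,S'v)+\tfrac12\|Sv\|^2+C\|h^{3/2}\chi v\|^2+C\mathcal I/s.$$
For large $s$, this bounds $\mathcal I+\|Sv\|^2$ by $C\|\mathcal H_\psi v\|^2+C\|h^{3/2}\chi v\|^2$. As $|V|\le Ch^2$, elliptic regularity yields
$$\|h^{-1/2}\Lambda^2v\|\le C\|\mathcal H_\psi v\|+C\|h^{3/2}\chi v\|.\tag{4.3}$$

**Step 2: shifting the indices.** Let $\varpi(t)=h^j\exp(-|\int_{t_0}^th^{3/4}|)$, and apply (4.3) to $v=\varpi\Lambda^m(e^{h\psi}\phi)$.

The operator $\mathcal H_\psi-\partial_t$ is a sum of spatial derivatives of orders $n\le2$, multiplied by smooth functions and by functions of $t$ of size $O(h^{2-n})$. Moreover, $|\varpi'/\varpi|+|h'/h|\le Ch$. Thus (4.1) gives
$$\|\mathcal H_\psi v\|\le|\mathcal H\phi|_{j,m}+C\|\Lambda v\|,\qquad \|h^{3/2}\chi v\|\le|\chi\phi|_{j+3/2,m}+C\|\Lambda v\|.$$
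The errors are absorbed because $\|\Lambda v\|\le s^{-1/2}\|h^{-1/2}\Lambda^2v\|$. ∎

**Proposition 5.** Fix $\alpha$ sufficiently large. For all large $s$ and all smooth $(r,Z)$ on $\bar I\times\mathbb T^d$ with $r(t_0,\cdot)=0$,
$$\|e^\Phi(r,Z)\|\le C\|h^2e^\Phi P^*(r,Z)\|+C\|h^2e^\Phi\chi Z\|.\tag{4.4}$$

*Proof.* **Step 1: reduction to scalar equations.** Let $G=P^*(r,Z)$ and $J=\det D_y\bar X$. Define
$$\zeta=\frac{Z_u}{\bar\rho J},\qquad \vartheta=Z_\theta,\qquad q=\delta_i\zeta_i+\frac r{a_2J},\qquad \Omega_{ij}=\delta_i\zeta_j-\delta_j\zeta_i,$$
and put $Y=(q,\Omega)$. For the measure $J\,dy$, the operator $\mathscr L$ is symmetric and each $\delta_i$ is antisymmetric. Therefore (2.6) gives
$$\partial_t\zeta_i+\bar\rho^{-1}(\mathscr L\zeta)_i+\delta_i(r/J)=D^0(\zeta,G)+D^1\vartheta.$$
We have $\Delta_x\zeta_i=\delta_j\Omega_{ji}+\delta_i\delta_j\zeta_j$, and hence
$$(\mathscr L\zeta)_i=\bar\mu\,\delta_j\Omega_{ji}+(\bar\lambda+2\bar\mu)\delta_i\delta_j\zeta_j+(\delta_j\bar\mu)(2\delta_j\zeta_i+\Omega_{ij})+(\delta_i\bar\lambda)\delta_j\zeta_j.$$
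With $e_j=2\delta_j\bar\mu/\bar\rho$, it follows that
$$\partial_t\zeta_i+a_1\delta_j\Omega_{ji}+a_2\delta_iq+e_j\delta_j\zeta_i=D^0(Y,\zeta,r,G)+D^1\vartheta.\tag{4.5}$$
The first adjoint equation reads
$$\partial_tr=D^0(r,G)+D^1Z.\tag{4.6}$$

Take the divergence and the curl of (4.5), using
$$\delta_i\delta_j\Omega_{ji}=0,\qquad \delta_j(\delta_l\Omega_{ji}-\delta_i\Omega_{jl})=\Delta_x\Omega_{li}.$$
The commutators $[\partial_t,\delta_i]$ have order one. The divergence and curl of $e_j\delta_j\zeta$ have the form $D^1(Y,\zeta,r)$. By (4.6), we may replace $\partial_t(\delta_i\zeta_i)$ by $\partial_tq$. We obtain
$$
\begin{aligned}
(\partial_t+a_2\Delta_x)q&=D^1(Y,\zeta,r,G)+D^2\vartheta,\\
(\partial_t+a_1\Delta_x)\Omega&=D^1(Y,\zeta,r,G)+D^2\vartheta.
\end{aligned}
$$
Equation (4.5) itself and the adjoint temperature equation give
$$(\partial_t+a_1\Delta_x)\zeta=D^1(Y,Z,r)+D^0G,\qquad (\partial_t+a_3\Delta_x)\vartheta=D^1Z+D^0G.$$
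Each operator on the left is of the type in Lemma 4, up to first-order terms that can be moved to the right.

**Step 2: the density.** Put
$$\Sigma=|\zeta|_{0,1}+|\vartheta|_{1/4,1}+|Y|_{5/8,0},\qquad R=|G|_{2,0}+|\chi Z|_{2,0}.$$
For $t>t_0$ and large $s$, we have $h'\,(3/(4h)+2\psi)\le0$. Thus
$$\partial_t(h^{3/4}e^{2\Phi}r^2)\le-h^{3/2}e^{2\Phi}r^2+e^{2\Phi}|\partial_tr|^2.$$
Integrate, using $r(t_0)=0$, and argue symmetrically for $t<t_0$. This gives $|r|_{3/4,0}\le|\partial_tr|_{0,0}$. By (4.6),
$$|r|_{3/4,0}\le C(\Sigma+R).\tag{4.7}$$

**Step 3: absorption.** Apply Lemma 4 to $\zeta$, $\vartheta$ and $Y$ with $(j,m)=(\frac12,-1)$, $(\frac34,-1)$ and $(\frac98,-2)$, respectively. For the last observation term, use $\chi Y=D^1(\chi\zeta)+D^0(\zeta,r)$. With (4.2), we get
$$
\begin{aligned}
|\zeta|_{0,1}&\le C|(Y,Z,r)|_{1/2,0}+CR,\\
|\vartheta|_{1/4,1}&\le C|Z|_{3/4,0}+CR,\\
|Y|_{5/8,0}&\le C\big(|Y|_{1/8,0}+|(\zeta,r)|_{5/8,0}+|\vartheta|_{1/8,1}\big)+CR.
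\end{aligned}
$$
By (4.2) and (4.7), their sum gives $\Sigma\le Cs^{-1/8}\Sigma+CR$. Hence $\Sigma+|r|_{3/4,0}\le CR$ for large $s$, which implies (4.4). ∎

## 5. Unique continuation

**Lemma 6.** Let $(r,Z)$ be a smooth solution of $P^*(r,Z)=0$ on $I\times\mathbb T^d$, and let $O\subset\mathbb T^d$ be open and connected. Suppose that $r(t_0,\cdot)=0$ on $O$ for some $t_0\in I$. Suppose also that $(r,Z)=0$ on $I\times O_0$ for some nonempty open $O_0\subset O$. Then $(r,Z)=0$ on $I\times O$.

*Proof.* By connectedness, it suffices to treat a small ball $O=B(y_0,R_0)$ with $y_0\in O_0$. By exhausting $I$, we may assume smoothness up to $\partial I$.

Fix a compact interval $I'\subset I$ containing $t_0$, and a profile with $\ell=1$ on $I'$. Choose $\eta$ equal to $R_0^2-|y-y_0|^2$ on $O$ and nonpositive elsewhere. Given $\epsilon>0$, let $\varkappa(y)$ be smooth, equal to $0$ on $\{\eta\le\epsilon\}$ and to $1$ on $\{\eta\ge2\epsilon\}$. Choose $\chi$ equal to $1$ near the critical set of $\eta$ and supported in $O_0\cup\{\eta<\epsilon\}$.

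Then $\varkappa r(t_0)=0$ and $\chi\varkappa Z=0$. Moreover, $P^*(\varkappa r,\varkappa Z)$ is supported in $\{\eta\le2\epsilon\}$. Put $\psi_n=e^{n\alpha\epsilon}-m_0$. For $3\epsilon<R_0^2$ we have $\psi_2<\psi_3<0$. Proposition 5 gives, for large $s$,
$$e^{s\psi_3-Ts^{3/4}}\|(r,Z)\|_{L^2(I'\times\{\eta\ge3\epsilon\})}\le C\sup_{h\ge s}h^2e^{h\psi_2}=Cs^2e^{s\psi_2}.$$
Letting $s\to\infty$ shows that the norm on the left is zero. Both $I'$ and $\epsilon$ were arbitrary. ∎

**Proposition 7.** Assume (F). Let $(r,Z)\in\mathsf E^{-k}(0,\tau)$ solve $P^*(r,Z)=0$ and vanish on $Q_1$. Then $(r,Z)(\tau)=0$.

*Proof.* We first prove smoothness. Suppose that $(r,Z)\in\mathsf E^j(0,\tau')$ for all $\tau'<\tau$. Choose $\tau'$ arbitrarily close to $\tau$, to the right of all the $I_l$, with $Z(\tau')\in H^{j+1}$. We have
$$P^*(\chi_lr,\chi_lZ)=[P^*,\chi_l](r,Z)\in\mathsf F^{j+1}(0,\tau'),$$
and $\chi_lr(t)=0$ for $t\in I_l$. Lemma 2 gives $\chi_l(r,Z)\in\mathsf E^{j+1}(0,\tau')$. Sum over $l$ and induct on $j$. The equations then show that $(r,Z)$ is smooth on $(0,\tau)\times\mathbb T^d$.

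Call $I\times O$ a *null box* if $I\subset(0,\tau)$ is an open interval, $O$ is open and connected, and $(r,Z)$ vanishes there. Suppose that two null boxes $I\times O$ and $I'\times O'$ intersect. At a time in $I\cap I'$, the function $r$ vanishes on the connected set $O\cup O'$. Lemma 6, applied on $I$ and on $I'$, shows that $(I\cup I')\times(O\cup O')$ is a null box.

Any two points in one component of $Q_1$ are joined by a finite chain of null boxes. They therefore lie in a single null box.

Now let $y\in\mathbb T^d$ and $t\in(t_1,\tau)$. By Lemma 1, some component of $Q_1$ contains points $(t',y)$ and $(t,y')$. A null box containing both also contains $(t,y)$. So $(r,Z)=0$ for $t_1<t<\tau$, and continuity in $H^{-k}$ finishes the proof. ∎

## 6. Short-time control with a jump in the density

Assume (F). The compact set $\overline{Q_1}\subset\tilde Q$ contains a point at time $\tau$. Choose a ball $O$ and a small $\epsilon>0$ such that $I=(\tau-\epsilon,\tau+\epsilon)$ satisfies $\bar I\times\bar O\subset\tilde Q$. Put
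$$T_1=\tau+\epsilon,\qquad \mathcal K=\overline{Q_1}\cup(\bar I\times\bar O).$$
Define
$$(\mathcal V\phi)(t)=\int_{t_*}^t\exp\Big(-\int_{t'}^ta\Big)\phi(t')\,dt',\qquad t_*=\begin{cases}\tau-\epsilon,&t<\tau,\\ \tau+\epsilon,&t>\tau.\end{cases}$$
Thus $(\partial_t+a)\mathcal V\phi=\phi$ on each half of $I$, and $\mathcal V\phi$ may jump at $\tau$. By Fubini's theorem, $\mathcal V^*\phi$ is the solution of
$$(-\partial_t+a)\mathcal V^*\phi=\phi,\qquad (\mathcal V^*\phi)(\tau)=0.\tag{6.1}$$

Fix a profile on $I$ with $t_0=\tau$. In the integral defining $\mathcal V$ we have $\ell(t')\ge\ell(t)$. So, for every $b\ge0$, the operator $e^{b\ell}\mathcal Ve^{-b\ell}$ has norm at most $C_j\epsilon$ on $L^2H^j$. The constant is independent of $b$ and of the profile. Take $\epsilon$ so small that, by a Neumann series,
$$\partial_t+L-\Gamma e^{b\ell}\mathcal Ve^{-b\ell}B:\ \mathcal W_0^j(I)\to L^2(I;H^{j-1})\tag{6.2}$$
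is an isomorphism for $-1\le j\le k$ and all $b\ge0$. The subscript $0$ means zero initial value.

**Lemma 8.** There is $K>0$ such that, with $\gamma=e^{K\ell}$, the following holds. Given $w_*\in H^k$ and $F$ with $\gamma^2F\in\mathsf F^k(\tau,T_1)$, there are $z^\pm=(\sigma^\pm,w^\pm)$, depending linearly and boundedly on $(w_*,F)$, such that:

1. $z^-\in\mathsf E^k(0,\tau)$, $z^-(0)=0$, and $Pz^-=0$ outside $\mathcal K$;
2. $\gamma z^+\in\mathsf E^k(\tau,T_1)$, and $Pz^+=F$ outside $\mathcal K$;
3. $w^+(\tau)-w^-(\tau)=w_*$.

*Proof.* Let $\Pi=\partial_t+L-\Gamma\mathcal VB$ on $I\times\mathbb T^d$.

**Step 1: duality.** Choose $\chi\in C_c^\infty(O)$ equal to $1$ on a smaller ball. Choose $\eta$ with all its critical points in that ball, by composing a Morse function with a suitable diffeomorphism.

For smooth $Z$, put $r=-\mathcal V^*\Gamma^*Z$. By (6.1), $r$ is smooth, $r(\tau)=0$, and $P^*(r,Z)=(0,\Pi^*Z)$. Fix $\alpha$ and $s$ in Proposition 5, and put $K=\frac35sm_0$. Since $-m_0\le\psi\le-\frac9{10}m_0$, we have $\gamma^{-2}\le Ce^\Phi$ and $h^2e^\Phi\le C\gamma^{-4/3}$. Therefore
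$$\|\gamma^{-2}Z\|\le C\|\gamma^{-4/3}\Pi^*Z\|+C\|\gamma^{-4/3}\chi Z\|.$$

Let $\phi$ satisfy $\gamma^2\phi\in L^2(I;H^{k-1})$. The functional $\gamma^{-4/3}(\Pi^*Z,\chi Z)\mapsto(\phi,Z)$ is well defined and bounded on a subspace of $L^2\times L^2$. The Riesz theorem gives $w$ and $H$, depending linearly and boundedly on $\phi$, with
$$\Pi w=\phi+\chi H,\qquad \gamma^{4/3}(w,H)\in L^2.$$

**Step 2: regularity away from $\operatorname{supp}\chi$.** We claim that
$$\gamma^b\varkappa w\in\mathcal W_0^j(I)\tag{6.3}$$
for $-1\le j\le k$, for $1\le b<4/3$, and for every smooth $\varkappa(y)$ whose support is disjoint from $\operatorname{supp}\chi$. All the norms are bounded by that of $\gamma^2\phi$.

The equation gives $\partial_t(\gamma^bw)\in L^2H^{-2}$, so $\gamma^bw\in\mathcal W^{-1}$. Its endpoint values vanish because $\gamma^{4/3}w\in L^2$. This proves the case $j=-1$.

Assume (6.3) for some $j<k$, for all admissible $b$ and $\varkappa$. Applying the operator (6.2), with exponent $bK$, to $\gamma^b\varkappa w$ gives
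$$\gamma^b\Big(\varkappa\phi+bK\ell'\varkappa w+[L,\varkappa]w-[\Gamma,\varkappa]\mathcal VBw-\Gamma\mathcal V[B,\varkappa]w\Big).$$
The operators acting on $w$ here are local in $y$ and have spatial order at most one. Use the induction hypothesis with a slightly larger $b$ and a cutoff equal to $1$ near $\operatorname{supp}\varkappa$. It shows that this expression lies in $L^2H^j$. Surjectivity of (6.2) at level $j+1$ and injectivity at level $-1$ prove (6.3) for $j+1$.

Now take an admissible $\varkappa$ equal to $1$ outside $O$, and replace $w$ by $\varkappa w$. We have constructed a bounded linear map $\phi\mapsto w$ with
$$\gamma^{7/6}w\in\mathcal W_0^k(I),\qquad \Pi w=\phi\quad\text{outside }\bar I\times\bar O.\tag{6.4}$$

**Step 3: the jump.** Choose $w^\flat\in\mathcal W^k(\tau,T_1)$, linear and bounded in $w_*$, with $w^\flat(\tau)=w_*$ and $w^\flat=0$ near $T_1$. Let $\tilde F=F-P(0,w^\flat)$ for $t>\tau$, and $\tilde F=0$ for $t<\tau$.

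Apply (6.4) to $\phi=\tilde F_2-\Gamma\mathcal V\tilde F_1$, and put $\sigma=\mathcal V(\tilde F_1-Bw)$. On each half of $I$,
$$P(\sigma,w)=\tilde F+(0,\Pi w-\phi),\qquad \gamma^{7/6}(\sigma,\partial_t\sigma)\in L^2H^k.$$
Take $z^+=(\sigma,w+w^\flat)$ on $(\tau,T_1)$. Take $z^-=(\sigma,w)$ on $(\tau-\epsilon,\tau)$, extended by zero to earlier times. ∎

## 7. Null controllability of the linearized system

On $[0,T_1)$ put $\hat\gamma(t)=\gamma(\max(t,\tau))$. This weight is nondecreasing and tends to infinity at $T_1$.

**Proposition 9.** Assume (F). Given $z_0\in H^k$ and $F$ with $\hat\gamma^2F\in\mathsf F^k(0,T_1)$, there is $z$, linear in $(z_0,F)$, such that
$$z(0)=z_0,\qquad Pz=F\ \text{ outside }\mathcal K,\qquad \|\hat\gamma z\|_{\mathsf E^k}\le C\big(\|z_0\|_{H^k}+\|\hat\gamma^2F\|_{\mathsf F^k}\big).$$

*Proof.* Let $\mathcal Z$ be the Hilbert space of pairs $(z^-,z^+)$ satisfying properties 1 and 2 of Lemma 8 with $F=0$. We show that the bounded map
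$$\mathcal J:\mathcal Z\to H^k,\qquad \mathcal J(z^-,z^+)=z^+(\tau)-z^-(\tau),$$
is onto.

*The range is closed.* By Lemma 8, it contains $(K_2w_*,w_*)$ for all $w_*$, where $K_2$ is a bounded operator. By Lemma 3, it therefore contains the range of
$$(\sigma_*,w_*)\longmapsto(\sigma_*+K_2w_*,\,w_*)+K_1\sigma_*.$$
This is an invertible operator plus a compact one, so its range is closed and has finite codimension. Every subspace containing such a range is closed.

*The range is dense.* Let $\Theta\in H^{-k}$ annihilate it. Solve $P^*(r,Z)=0$ on $(0,\tau)$ with $(r,Z)(\tau)=\Theta$. For $H\in C_c^\infty(Q_1)$, let $z^-$ be the smooth solution of $Pz^-=H$ with $z^-(0)=0$. Then $(z^-,0)\in\mathcal Z$, so
$$0=\langle\Theta,z^-(\tau)\rangle=\int_0^\tau\langle(r,Z),H\rangle\,dt.$$
Thus $(r,Z)$ vanishes on $Q_1$. Proposition 7 gives $\Theta=0$.

Hence $\mathcal J$ is onto and has a bounded linear right inverse.

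Let $z_1$ solve $Pz_1=F$ on $(0,\tau)$ with $z_1(0)=z_0$. By Lemma 8 with $w_*=0$, there is $z_2$ with $\gamma z_2\in\mathsf E^k(\tau,T_1)$ and $Pz_2=F$ outside $\mathcal K$. Use the right inverse to solve $\mathcal J(z^-,z^+)=z_1(\tau)-z_2(\tau)$. The functions $z_1+z^-$ and $z_2+z^+$ agree at $\tau$, and together they form the required $z$. ∎

## 8. Proofs of the main results

### Proof of Theorem A

On $(0,T_1)$, use the complete norm
$$\|\Xi\|_*=\|\hat\gamma\Xi\|_{L^\infty\mathbf H}+\|\hat\gamma w\|_{L^2H^{k+1}}.$$
Let $z_0=U_0-\bar U(0)$. Given $\mathbf F=(F_0,F)$ with $\hat\gamma^2\mathbf F\in L^2\mathbf Y$, take $z$ from Proposition 9. Let $\xi_1$ and $\xi_2$ solve
$$\partial_t\xi_i-(D\bar u\circ\bar X)\xi_i=w_u+F_0,\qquad \xi_1(0)=0,\quad \xi_2(T_1)=0.$$
Put $\xi=(1-\beta)\xi_1+\beta\xi_2$. By (2.1), it solves the same equation outside $\mathcal K$. Since $\hat\gamma$ is nondecreasing, $\hat\gamma\xi$ is bounded in $L^\infty H^{k+1}$.

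By (2.4), we have obtained a linear map $\Xi=\mathcal S(z_0,\mathbf F)$, with values in $H^1H^{k+1}\times\mathsf E^k$, such that
$$\Xi(0)=(0,z_0),\qquad D\mathcal F(0)\Xi=\mathbf F\ \text{ outside }\mathcal K,$$
$$\|\Xi\|_*\le C\big(\|z_0\|_{H^k}+\|\hat\gamma^2\mathbf F\|_{L^2\mathbf Y}\big).$$
The same bound holds for the norm of $\Xi$ in $H^1H^{k+1}\times\mathsf E^k$. By (2.3),
$$\|\hat\gamma^2(\mathcal R(\Xi)-\mathcal R(\Xi'))\|_{L^2\mathbf Y}\le C(\|\Xi\|_*+\|\Xi'\|_*)\|\Xi-\Xi'\|_*.$$
For small $z_0$, the map $\Xi\mapsto\mathcal S(z_0,-\mathcal R(\Xi))$ is therefore a contraction on a ball of radius $C\|z_0\|_{H^k}$. Its fixed point satisfies $\mathcal F(\Xi)=0$ outside $\mathcal K$, and $\Xi(T_1)=0$. Extend it by zero to $[0,T]$.

Since $H^{k+1}\subset C^1$, the maps $X(t)=\bar X(t)+\xi(t)$ are diffeomorphisms, and $X(0)=\mathrm{id}$. For small $z_0$, the map $(t,y)\mapsto(t,X(t,y))$ sends $\mathcal K$ to a compact subset of $Q$.

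We use the following standard facts [12], valid because $k+1>d/2+1$. Inversion is continuous on the $H^{k+1}$ diffeomorphisms. For $0\le j\le k+1$, composition of $H^j$ functions with these diffeomorphisms is jointly continuous, with locally bounded operator norms.

Together with the chain rule, these facts show that $U=\bar U+z\circ X^{-1}$ belongs to $\mathcal X^k$, with $\|U-\bar U\|_{\mathcal X^k}\le C\|z_0\|_{H^k}$. It has the required initial and final values, and $\rho,\theta>0$.

Define $g$ as the residual of $U$ in (1.1). By (2.2), $g$ is compactly supported in $Q$. The product laws of Section 2 show that the residual is a smooth map from a neighbourhood of $\bar U$ in $\mathcal X^k$ to $L^2H^{k-1}$. It vanishes at $\bar U$, so (1.2) follows. ∎

### Proof of Theorem B

There is a ball $O$ such that $[0,T]\times O$ is disjoint from $\tilde Q$. Choose $\varkappa\in C_c^\infty(O)$ and $\sigma_0\in H^k$ with $\varkappa\sigma_0\notin H^{k+1}$.

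Suppose that the conclusion of Theorem A holds. Let $U^\epsilon$ be a controlled solution starting at $\bar U(0)+\epsilon(\sigma_0,0,0)$. By (1.2), the quotients $(U^\epsilon-\bar U)/\epsilon$ are bounded in $\mathcal X^k$. Along a sequence $\epsilon\to0$, they converge weakly in $H^1H^{k-1}$. The nonlinear remainder, divided by $\epsilon$, is $O(\epsilon)$ in $L^2H^{k-1}$.

Let $z=(\sigma,w)$ be the limit composed with $\bar X$. Then $\sigma\in L^2H^k$, $w\in\mathcal W^k$, and
$$Pz=0\ \text{ on }(0,T)\times O,\qquad z(0)=(\sigma_0,0),\qquad z(T)=0.$$
The first equation gives $\varkappa\sigma\in H^1H^k$. Thus $\varkappa z\in\mathsf E^k$ and $P(\varkappa z)=[P,\varkappa]z\in\mathsf F^{k+1}$. Since $\varkappa w(0)=0$ and $\varkappa\sigma(T)=0$, Lemma 2, which does not use (F), gives $\varkappa z\in\mathsf E^{k+1}$. Hence $\varkappa\sigma_0\in H^{k+1}$, a contradiction. ∎

### Proof of Corollary C

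Embed $\overline{\mathcal O}$ in a large torus. Extend $\bar U$ smoothly, keeping $\bar\rho,\bar\theta>0$, and extend $f$ so that $\bar U$ remains a solution. Extend $U_0-\bar U(0)$ by a bounded $H^k$ extension operator. The region $Q=(0,T)\times(\mathbb T^d\setminus\overline{\mathcal O})$ satisfies (F). Apply Theorem A and restrict the solution to $\mathcal O$. ∎

### Proof of Corollary D

Take $(U,g)$ from Theorem A, and choose $\chi\in C_c^\infty(Q)$ equal to $1$ near $\operatorname{supp}g$. By the proof of that theorem, $\chi$ can be chosen independently of $U_0$. Put
$$\rho_1=\bar\rho+(1-\chi)(\rho-\bar\rho),\qquad m_1=\bar\rho\bar u+(1-\chi)(\rho u-\bar\rho\bar u).$$
Then
$$e:=\partial_t\rho_1+\operatorname{div}m_1-f_1=-(\partial_t\chi)(\rho-\bar\rho)-\nabla\chi\cdot(\rho u-\bar\rho\bar u).$$
This function is supported in $\operatorname{supp}\chi$ and belongs to the algebra $\mathcal Y=C([0,T];H^k)\cap H^1H^{k-1}$.

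The function $n(t)=\int(\rho_1-\bar\rho)$ satisfies $n'=\int e$ and $n(0)=n(T)=0$. So it has compact support in $(0,T)$. Fix $b\in C_c^\infty(\omega)$ with $\int b=1$.

Since $\omega$ is connected, Bogovskiĭ's construction [6] provides a linear right inverse $\mathfrak B$ of the divergence on mean-zero functions supported in a given compact subset of $\omega$. It is bounded on $H^k$ and on $H^{k-1}$, and its values are supported in a fixed compact subset of $\omega$. Set
$$\rho_2=\rho_1-nb,\qquad u_2=\frac{m_1-\mathfrak B(e-n'b)}{\rho_2}.$$
For small data, $\rho_2>0$ and $(\rho_2,u_2,\theta)\in\mathcal Y\subset\mathcal X^{k-1}$, with distance at most $C\|U_0-\bar U(0)\|_{H^k}$ from $\bar U$. By construction,
$$\partial_t\rho_2+\operatorname{div}(\rho_2u_2)=f_1.$$
This triple agrees with $U$ outside a compact subset of $Q$. Its residuals in the other two equations belong to $L^2H^{k-2}$ and are the required controls. ∎
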